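\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\DeclareMathOperator{\Var}{Var}

\title[The error term in the nodal area variance]{Random waves on $\T^3$: the error term in the nodal area variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

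\begin{document}

\begin{abstract}
Benatar and Maffucci found the asymptotic variance of the nodal area of arithmetic random waves on $\T^3$, with relative error $\cN^{-1/14+o(1)}$, where $\cN$ is the dimension of the eigenspace. We raise the exponent to $1/3$ for all energies, and to $1/2$ for almost all. The error splits into a central $L$-value and a remainder that is at least of order $1/\cN$. Hence any exponent above $1/3$ for all energies would break the Weyl bound for a family of quadratic twists. Assuming Vojta's conjecture, we prove optimal bounds for the lattice point correlations of lengths four and six, and show that the remainder is exactly $\cN^{-1+o(1)}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Nodal area of toral eigenfunctions}
The Laplace eigenspace of $\T^3=\R^3/\Z^3$ with eigenvalue $4\pi^2m$ is spanned by the functions $e(\mu\cdot x)=e^{2\pi i\mu\cdot x}$, where $\mu$ runs over
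\[
\cE=\cE_m:=\{\mu\in\Z^3:\|\mu\|^2=m\}.
\]
Its dimension is $\cN:=|\cE|$. Since $\cE_{4m}=2\cE_m$, and $\cE_m$ is empty for $m\equiv7\pmod 8$, we only consider {\bf admissible} energies, that is $m\not\equiv0,4,7\pmod 8$. For these, Siegel's theorem gives $\cN=m^{1/2+o(1)}$. The {\bf nodal area} $\cA$ of a real eigenfunction is the surface measure of its zero set.

\subsection{Arithmetic random waves}
Take standard complex Gaussians $a_\mu$, independent apart from the constraint $a_{-\mu}=\overline{a_\mu}$, and form
\[
F(x)=\frac1{\sqrt{\cN}}\sum_{\mu\in\cE}a_\mu e(\mu\cdot x).
\]
From now on $\cA$ is the nodal area of this random eigenfunction.

\subsection{Prior work}
Rudnick and Wigman \cite{RW} proved that $\mathbb E[\cA]=4\sqrt{m/3}$ and $\Var(\cA)\ll m/\sqrt{\cN}$. On $\T^2$, the asymptotic variance of the nodal length was found by Krishnapur, Kurlberg and Wigman \cite{KKW}. Its three-dimensional counterpart is the theorem of Benatar and Maffucci \cite{BM}:
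\begin{equation}\label{bm}
\Var(\cA)=\frac m{\cN^2}\left[\frac{32}{375}+O\left(\frac1{\cN^{\theta-o(1)}}\right)\right]
\end{equation}
holds with $\theta=1/14$. Cammarota \cite{Ca} went on to determine the limit law of $\cA$. The error in \eqref{bm} depends on the rate of equidistribution of $\cE/\sqrt m$, and on the sizes of the following sets.

\begin{defin}
The set $\cC(\ell)=\cC_m(\ell)$ of {\bf $\ell$-correlations} consists of the tuples in $\cE_m^\ell$ with sum zero. The subset $\cX(\ell)=\cX_m(\ell)$ of {\bf non-degenerate} correlations consists of those in which no proper non-empty subsum vanishes.
\end{defin}

The bounds in \cite{BM} are $|\cX(4)|\ll\cN^{7/4+o(1)}$ and $|\cC(6)|\ll\cN^{11/3+o(1)}$. Mudgal \cite{Mu} improved the estimates of \cite{BM} for $\ell=5$ and $\ell\ge7$, and recovered the exponent $11/3$ for $\ell=6$. For circles, Xie and Zhang \cite{XZ} recently obtained the optimal bound for $6$-correlations and applied it to the nodal length variance. We know of no earlier improvement of \eqref{bm}.

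\subsection{Statement of main results}
\begin{thm}\label{main}
As $m\to\infty$ through admissible values,
\[
\Var(\cA)=\frac m{\cN^2}\left[\frac{32}{375}+O\left(\frac1{\cN^{1/3-o(1)}}\right)\right].
\]
The exponent $1/3$ may be replaced by $1/2$ outside a set of energies that has $O(M^{3/4+o(1)})$ elements up to $M$.
\end{thm}

To describe the error, put
\[
P(\mu):=\sum_{j=1}^3(\mu^{(j)})^4-\frac35\|\mu\|^4,\qquad
W_m:=\frac1{\cN}\sum_{\mu\in\cE}P\left(\frac\mu{\sqrt m}\right),
\]
and define the {\bf remainder} $R_m$ by
\begin{equation}\label{expansion}
\Var(\cA)=\frac m{\cN^2}\left[\frac{32}{375}+\frac45W_m^2+R_m\right].
\end{equation}

\begin{prop}[Arithmetic formula]\label{arith}
For all large admissible $m$,
\[
\frac1{2\cN}\le R_m\ll\frac{|\cX(4)|}{\cN^2}+\frac{|\cC(6)|}{\cN^4}.
\]
\end{prop}

\begin{thm}\label{four}
We have $|\cX_m(4)|\ll\cN^{5/3+o(1)}$. The sum of $|\cX_m(4)|$ over admissible $m\le M$ is $O(M^{3/2+o(1)})$.
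\end{thm}

\begin{thm}\label{six}
We have $|\cC_m(6)|\ll\cN^{7/2+o(1)}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{weyl} below gives $W_m^2\ll\cN^{-1/3+o(1)}$, and the three preceding statements give the same bound for $R_m$. By the mean value estimates in Theorem \ref{four} and Lemma \ref{weyl}, only $O(M^{3/4+o(1)})$ admissible $m\le M$ have $|\cX(4)|+\cN^2W_m^2>m^{3/4}$. For the other energies, $W_m^2$ and $R_m$ are $O(\cN^{-1/2+o(1)})$.
\end{proof}

Let $\phi$ be the newform of weight $10$ and level $2$, and let $\chi_{-m}$ be the character of $\Q(\sqrt{-m})$. For square-free admissible $m$, Lemma \ref{weyl} shows that $W_m^2\asymp\sqrt m\,\cN^{-2}L(\frac12,\phi\otimes\chi_{-m})$. The lower bound in Proposition \ref{arith} therefore limits any further improvement.

\begin{cor}\label{barrier}
If \eqref{bm} holds for all admissible $m$ with some exponent $\theta$, then $\theta\le1$, and
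\[
L(\tfrac12,\phi\otimes\chi_{-m})\ll m^{(1-\theta)/2+o(1)}
\]
for square-free admissible $m$.
\end{cor}

Thus $\theta=1/3$ corresponds to the Weyl bound for these twists, and $\theta=1$ to the Lindel\"of hypothesis. It remains to find the true size of $R_m$. We have not been able to do this unconditionally, but we settle the question under Vojta's general $abc$ conjecture for rational points over $\Q$, recalled as Conjecture \ref{vojta}.

\begin{thm}\label{sharp}
Assume Conjecture \ref{vojta}. Then for all admissible $m$,
\[
|\cX_m(4)|\ll\cN^{1+o(1)},\qquad|\cC_m(6)|\ll\cN^{3+o(1)},\qquad R_m=\cN^{-1+o(1)}.
\]
Consequently \eqref{bm} holds with the optimal exponent $\theta=1$ for almost all admissible $m$, and for all odd squares. It holds with $\theta=1$ for every admissible $m$ if and only if $L(\frac12,\phi\otimes\chi_{-m})\ll m^{o(1)}$ for square-free admissible $m$.
\end{thm}

{\bf Remark.} Both correlation bounds in Theorem \ref{sharp} are best possible: trivially $|\cC(6)|\ge\cN^3$, and Section \ref{lower} exhibits $\gg\cN$ elements of $\cX(4)$. The other results above are unconditional.

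\subsection{Outline of the paper}
Section \ref{secprelim} collects facts about lattice points. In particular, it shows that equidistribution enters the variance only through the square of one Weyl sum. Theorems \ref{four} and \ref{six} are proved in Section \ref{seccorr}. The first uses a factorisation already present in \cite[Section 3.1]{BM}. The second adapts the high-low method of Guth, Maldague and Wang \cite{GMW} (see also \cite{LY}) to residue classes. Proposition \ref{arith} is proved in Section \ref{secvar}.

In Section \ref{secsharp} we prove Theorem \ref{sharp}. A correlation is an equilateral polygon, and polygons up to rotation carry a symplectic form \cite{KM}. This form restricts the short integer tangent vectors to the space of polygons. Appendix \ref{app} shows that, under Vojta's conjecture, such a restriction forces the integer points onto smaller subvarieties. The argument combines the fibre powers of Caporaso, Harris and Mazur \cite{CHM}, McKinnon's repulsion principle \cite{McK}, and the slopes of tangent lattices studied by Peyre \cite{Pe}. Vojta's inequality has been applied to eigenfunctions on $\T^2$ in \cite{T2}.

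\vspace{0.3cm}
{\bf Notation.} We write $f\lesssim g$ if $f\ll_\varepsilon m^\varepsilon g$ for every $\varepsilon>0$. The degree of an algebraic set is the sum of the degrees of its irreducible components.

\section{Lattice points on spheres}\label{secprelim}
\subsection{Correlations and their Gram matrices}
We use two classical facts. First, every plane contains $\lesssim1$ points of $\cE$ (see \cite[Section 2.1]{BM}). Hence a non-zero vector is a sum, or a difference, of two points of $\cE$ in $\lesssim1$ ways.

Second, a positive definite integral binary form with coefficients $m^{O(1)}$ has $\lesssim d$ representations as a sum of three squares of integral linear forms, where $d^2$ is the largest square dividing all its coefficients. This goes back to Venkov and Pall; see \cite[Proposition 3.4]{ELMV}. In particular,
\begin{equation}\label{pall}
|\{(\mu,\nu)\in\cE^2:\mu\cdot\nu=t\}|\lesssim\gcd(m,t)^{1/2}\qquad(|t|<m).
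\end{equation}

\begin{defin}
A correlation is {\bf general} if its vectors span $\R^3$ and no two of them are parallel. We denote by $\Gamma_m(\ell)$ the number of distinct Gram matrices $G=(\mu_i\cdot\mu_j)$ of general $\ell$-correlations.
\end{defin}

\begin{lemma}\label{gram}
The number of general $\ell$-correlations is $\lesssim\sum_{d^2|m}d\,\Gamma_{m/d^2}(\ell)$.
\end{lemma}
\begin{proof}
Fix a Gram matrix $G$, and let $d^2$ be the largest square dividing its entries. Then $d$ is odd. For an odd prime $p|m$, the least $p$-adic valuation of an entry is the valuation of $m$ or of some $\|\mu_i+\mu_j\|^2$. The Chinese remainder theorem therefore gives a combination $z=\sum c_i\mu_i$, with $c_i\ll m$ and $z$ not parallel to $\mu_1$, such that $d^2$ is the largest square dividing $m$, $2\mu_1\cdot z$ and $\|z\|^2$. The $c_i$ depend only on $G$. There are $\lesssim d$ choices for $(\mu_1,z)$, and each determines the correlation up to a reflection.

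The vectors $\mu_i/d$ span an integral lattice, whose $2$-adic completion lies in $\Z_2^3$. For odd $p$, the maximal integral lattices in $\Q_p^3$ are unimodular. So our lattice lies in a positive definite unimodular lattice of rank three, which is isometric to $\Z^3$. Hence $G/d^2$ is counted by $\Gamma_{m/d^2}(\ell)$.
\end{proof}

For a $4$-correlation, the identity $\|\mu_1+\mu_2+\mu_3\|^2=m$ and its permutations show that
\[
\tau_1=\mu_1+\mu_2,\qquad\tau_2=\mu_1+\mu_3,\qquad\tau_3=\mu_1+\mu_4
\]
are mutually orthogonal. Their sum is $2\mu_1$. The correlation is non-degenerate exactly when no $\tau_j$ vanishes, and it is then general. Its Gram matrix determines, and is determined by, the squared lengths $a,b,c$ of the $\tau_j$. These positive integers satisfy
\begin{equation}\label{abc}
a+b+c=4m,\qquad abc\ \text{ is a square}.
\end{equation}

The $6$-correlations that are not general number $\lesssim\cN^3$. Indeed, those with an antipodal pair number $\ll\cN|\cC(4)|\lesssim\cN^3$. Among the rest, those with $\mu_1=\mu_2$ are determined up to $\lesssim1$ choices by $\mu_1,\mu_3,\mu_4$, and the planar ones by two non-parallel members.

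\subsection{The Weyl sum of degree four}
Let $B_4:=m^{-4}\cN^{-2}\sum_{\mu,\nu\in\cE}(\mu\cdot\nu)^4$. The set $\cE$ is invariant under signed permutations of the coordinates. So the only fourth moments of $u=\mu/\sqrt m$ that can be non-zero are the means of $(u^{(i)})^4$ and of $(u^{(i)}u^{(j)})^2$, $i\ne j$. These equal $\frac15+\frac13W_m$ and $\frac1{15}-\frac16W_m$. Expanding the fourth power gives
\begin{equation}\label{B4}
B_4=3\left(\frac15+\frac{W_m}3\right)^2+18\left(\frac1{15}-\frac{W_m}6\right)^2=\frac15+\frac56W_m^2.
\end{equation}

\begin{lemma}\label{weyl}
Let $m=m_0s^2$ be admissible, with $m_0$ square-free, and put $L=L(\frac12,\phi\otimes\chi_{-m_0})$. Then
\[
\cN^2W_m^2\lesssim\sqrt m\,L\lesssim m^{5/6},
\]
and $\cN^2W_m^2\asymp\sqrt m\,L$ if $s=1$. The sum of $\cN^2W_m^2$ over admissible $m\le M$ is $O(M^{3/2})$.
\end{lemma}
\begin{proof}
Since $P$ is harmonic, the numbers $c(m)=\sum_{\mu\in\cE_m}P(\mu)=m^2\cN W_m$ are the coefficients of a cusp form of weight $11/2$ on $\Gamma_0(4)$. Hecke's bound $\sum_{m\le M}c(m)^2\ll M^{11/2}$ gives the last assertion.

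This space of cusp forms is one-dimensional, so our form is a Hecke eigenform, and its Shimura lift is $\phi$. The Shimura relation \cite{Sh} and Deligne's bound give $|c(m_0s^2)|\ll|c(m_0)|s^{9/2+\varepsilon}$. By Waldspurger's theorem \cite[Th\'eor\`eme 1]{Wa},
\[
c(m_0)^2=\kappa\,m_0^{9/2}L,
\]
where $\kappa$ depends only on the class of $m_0$ in $\Q_2^\times/\Q_2^{\times2}$. The admissible classes are represented by $1,2,3,5,6,10,14$. For each of these, $\cE$ is a single orbit of signed permutations on which $P\ne0$, so $\kappa\neq0$. Finally $L\ll m_0^{1/3+\varepsilon}$, by Petrow and Young's Weyl bound for quadratic twists of newforms of square-free level \cite[Corollary 1.2]{PY}.
\end{proof}

\section{The proof of Theorems \ref{four} and \ref{six}}\label{seccorr}
\subsection{Length four correlations}
Let $T(n)$ count the triples of positive integers with sum $n$ and square product. By \eqref{abc} and Lemma \ref{gram},
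\[
|\cX_m(4)|\lesssim\sum_{d^2|m}d\,T(4m/d^2).
\]
So Theorem \ref{four} follows from the next lemma.

\begin{lemma}
We have $T(n)\ll n^{5/6+\varepsilon}$ and $\sum_{n\le M}T(n)\ll M^{3/2+\varepsilon}$.
\end{lemma}
\begin{proof}
Comparing square-free parts, we may write a triple as
\[
a=uvx^2,\qquad b=uwy^2,\qquad c=vwz^2
\]
with positive integers $u,v,w,x,y,z$. Then $uvwxyz=\sqrt{abc}\le n^{3/2}$, and the second claim follows from the divisor bound. For the first, assume by symmetry that $c\ge a,b$.

If $z>n^{1/6}$, there are $O(n^{5/6+\varepsilon})$ choices of $(v,w,z)$ with $vwz^2<n$. For each of them, the equation $u(vx^2+wy^2)=n-vwz^2$ has $O(n^\varepsilon)$ solutions $(u,x,y)$.

If $z\le n^{1/6}$, put $r=uxy$. Since $r^2=z^2ab/c\le z^2n$, there are at most $n^{5/6}$ pairs $(z,r)$, and each gives $O(n^\varepsilon)$ triples $(u,x,y)$. The identity
\[
(uy^2+vz^2)(ux^2+wz^2)=nz^2+r^2
\]
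then leaves $O(n^\varepsilon)$ choices for $(v,w)$.
\end{proof}

\subsection{Length six correlations}
Let $f(x)=\sum_{\mu\in\cE}e(\mu\cdot x)$, so that $|\cC(6)|=\int_{\T^3}|f|^6$. Given a prime $p\nmid2m$, write $f=\sum_\xi f_\xi$ according to the class $\xi$ of $\mu$ modulo $p$, and put
\[
S(x):=\sum_\xi|f_\xi(x)|^2.
\]
Here $\xi$ runs over the quadric $\xi\cdot\xi=m$ in $\mathbb F_p^3$, which has at most $2p^2$ points. Thus $|f|^2\le2p^2S$.

\begin{lemma}\label{high}
We have $\int_{\{S>2\cN\}}|f|^4\lesssim m/p$.
\end{lemma}
\begin{proof}
The quadric contains no plane, so a non-zero $w\in\mathbb F_p^3$ has at most $2p$ representations as $\xi+\xi'$. By orthogonality and Cauchy--Schwarz,
\[
\frac1{p^3}\sum_{k\in\mathbb F_p^3}\Big|f\Big(x+\frac kp\Big)\Big|^4
=\sum_{w\in\mathbb F_p^3}\Big|\sum_{\xi+\xi'=w}f_\xi(x)f_{\xi'}(x)\Big|^2\le(2p+1)S(x)^2.
\]
As $S$ is invariant under translation by $p^{-1}\Z^3$, it follows that
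\[
\int_{\{S>2\cN\}}|f|^4\ll p\int_{\T^3}(S-\cN)^2.
\]
The Fourier coefficients of $S-\cN$ count the representations of non-zero vectors of $p\Z^3$ as $\mu-\nu$, so each is $\lesssim1$. Such a pair has $m-\mu\cdot\nu=p^2j$ with $1\le j<2m/p^2$. By Parseval's identity and \eqref{pall},
\[
\int_{\T^3}(S-\cN)^2\lesssim\sum_{1\le j<2m/p^2}\gcd(m,j)^{1/2}\lesssim\frac m{p^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
Fix $\eta>0$. The set where $|f|\le m^\eta\sqrt{\cN}$ contributes at most $m^{6\eta}\cN^3$ to the sixth moment. Let $m^\eta\sqrt{\cN}\le\beta\le\cN$. For large $m$ there is a prime $p\nmid2m$ between $\beta/(4\sqrt{\cN})$ and $\beta/(2\sqrt{\cN})$. Then $|f|>\beta$ implies $S>2\cN$, and Lemma \ref{high} gives
\[
\int_{\{\beta<|f|\le2\beta\}}|f|^6\lesssim\frac{\beta^2m}p\lesssim\beta\,\cN^{5/2}\le\cN^{7/2}.
\]
Summing over dyadic $\beta$ completes the proof.
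\end{proof}

\section{Proof of Proposition \ref{arith}}\label{secvar}
\subsection{The upper bound}
Put $\delta=|\cX(4)|/\cN^4+|\cC(6)|/\cN^6$. The Kac--Rice analysis in \cite[Sections 5.3 and 6]{BM} writes $\Var(\cA)$, up to $O(m\delta)$, as $16m/3$ times a sum of eleven integrals. Nine of them are evaluated there with error $O(\delta)$. In the notation of that paper, the other two are
\[
\frac1{900}\int\operatorname{tr}(Y^4)=\frac{81(\frac23+B_4)}{900\,\cN^2}+O(\delta),\qquad
\frac1{1800}\int(\operatorname{tr}Y^2)^2=\frac{81(1+2B_4)}{1800\,\cN^2}+O(\delta);
\]
see part 5 of \cite[Lemma 6.1]{BM} and its proof. Equidistribution is used there only to replace $B_4$ by $1/5$. Omitting that step, one has
\[
\Var(\cA)=\frac m{\cN^2}\left[\frac{32}{375}+\frac{24}{25}\left(B_4-\frac15\right)\right]+O(m\delta).
\]
The upper bound now follows from \eqref{B4}.

\subsection{The lower bound}\label{lower}
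The variance of $\cA$ is at least that of its projection $\cA[4]$ on the fourth Wiener chaos. With $Z=\nabla F/(2\pi\sqrt{m/3})$, and colons denoting Wick products, Cammarota's formula \cite[Section 3.2]{Ca} reads
\[
\cA[4]=4\sqrt{\frac m3}\int_{\T^3}\left(\frac{{:}F^4{:}}8-\frac{{:}F^2\|Z\|^2{:}}{12}-\frac{{:}\|Z\|^4{:}}{120}\right)dx.
\]
For a $4$-correlation let $c_j=\mu_1\cdot\mu_{j+1}/m$. Complementary pairs have equal inner products, and $c_1+c_2+c_3=-1$. Integrating and symmetrising, we find
\[
\cA[4]=\frac{4\sqrt{m/3}}{\cN^2}\sum_{\cC(4)}h\,{:}a_{\mu_1}a_{\mu_2}a_{\mu_3}a_{\mu_4}{:}\,,\qquad
h=\frac{5-3(c_1^2+c_2^2+c_3^2)}{120}.
\]
Hence $\Var(\cA[4])=128\,m\cN^{-4}\sum_{\cC(4)}h^2$.

The degenerate correlations form three families, obtained by permuting $(\mu,-\mu,\nu,-\nu)$. On each, $h=(1-3t^2)/60$ with $t=\mu\cdot\nu/m$, and the mean of $(1-3t^2)^2$ is $9B_4-1$. Any two families share $\cN$ elements, at which $t=\pm1$, and no element lies in all three. With \eqref{B4} this gives the exact identity
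\begin{equation}\label{chaos}
\Var(\cA[4])=\frac m{\cN^2}\Bigg[\frac{32}{375}+\frac45W_m^2-\frac{32}{75\,\cN}+\frac{128}{\cN^2}\sum_{\cX(4)}h^2\Bigg].
\end{equation}

Consider four orthonormal frames $(e_1,e_2,e_3)$: the standard one, and its rotations by $\pi/4$ about the three axes. For each frame, the half-turns $\rho_j$ about $e_j$ preserve $\Z^3$. If $\mu\in\cE$ is orthogonal to no $e_j$, which excludes $\lesssim1$ points, then $(\mu,\rho_1\mu,\rho_2\mu,\rho_3\mu)\in\cX(4)$. The directions of the $\tau_j$ recover the ordered axes, so the four frames in their six orders give distinct correlations.

For these correlations $h=(2-3\Sigma)/30$, where $\Sigma=\sum_j(\mu\cdot e_j)^4/m^2$. The spherical means of $\Sigma$ and $\Sigma^2$ are $3/5$ and $41/105$, so that of $(2-3\Sigma)^2$ is $11/35$. The equidistribution of $\cE/\sqrt m$ \cite{DSP} and \eqref{chaos} yield
\[
\cN R_m\ge128\cdot24\cdot\frac{11}{35\cdot900}-\frac{32}{75}+o(1)=\frac{1696}{2625}+o(1).
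\]
This exceeds $1/2$ for large $m$. \qed

\section{Optimal correlation bounds: proof of Theorem \ref{sharp}}\label{secsharp}
Throughout this section we assume Conjecture \ref{vojta}. It enters through the next two lemmas, which are proved in Appendix \ref{app}.

\subsection{Preparatory results}
\begin{lemma}\label{tangent}
Let $V\subset\A^n$ be defined by rational polynomials of degree at most $d$, and let $T_xV$ be the kernel of their differentials at $x$. Let $\pi$ be a coordinate projection, $\varepsilon>0$, $j\ge0$ and $1\le H_1,\dots,H_n\le H$. Let $\cS$ be the set of $x\in V(\Z)$ with $|x_i|\le H_i$ for all $i$, and such that
\[
\{\pi(y):y\in T_xV\cap\Z^n,\ |y_i|\le H_iH^\varepsilon\text{ for all }i\}
\]
spans a space of dimension at most $j$. Then $\pi(\cS)$ lies in an algebraic set over $\Q$ of dimension at most $j$ and degree $O_{n,d,\varepsilon}(1)$.
\end{lemma}

We call an affine curve {\bf polynomial} if its normalisation is the affine line. Such a curve over $\Q$ has a birational parametrisation by polynomials over $\Q$.

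\begin{lemma}\label{curve}
Let $C\subset\A^n$ be a geometrically irreducible curve over $\Q$ of degree at most $d$.
\begin{enumerate}
\item If $C$ is not polynomial, it has $O_{n,d,\varepsilon}(H^\varepsilon)$ integer points in $[-H,H]^n$.
\item If $C$ is polynomial and passes through the origin, it has $O_{n,d,\varepsilon}(H^\varepsilon)$ primitive integer points in $[-H,H]^n$.
\end{enumerate}
\end{lemma}

An irreducible curve of bounded degree that is not defined over $\Q$ has $O(1)$ rational points, and a polynomial curve over $\Q$ has unbounded real locus. So part (1) shows that
\begin{equation}\label{few}
\text{a curve of bounded degree contains }\lesssim1\text{ points of }\cE.
\end{equation}

We shall prove that
\begin{equation}\label{goal}
\Gamma_m(4)\lesssim m^{1/2},\qquad\Gamma_m(6)\lesssim m^{3/2}.
\end{equation}
By Section \ref{secprelim}, this gives the two correlation bounds of Theorem \ref{sharp}. The remaining assertions then follow from Proposition \ref{arith}, Lemma \ref{weyl} and Corollary \ref{barrier}.

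\subsection{The type of a correlation}
Let $m$ be large and let $(\mu_i)$ be a general $\ell$-correlation, with $\ell=4$ or $6$. Let $k_i$ be the greatest common divisor of the coordinates of $\mu_i$; note that $k_i^2|m$. Choose a prime $p\in(\log m,\log^2m)$, not dividing $m$, such that the $\mu_i$ span $\mathbb F_p^3$. If $\ell=4$, put $g=1$ and $\Lambda=\Z^3$. The {\bf type} is then $(p,(k_i))$, and there are $\lesssim1$ types.

If $\ell=6$, define for each sign vector $\sigma\in\{\pm1\}^6$ with $\sigma_1=1$
\[
\gamma_\sigma:=\gcd_{i,j}\,(\mu_i\cdot\mu_j-\sigma_i\sigma_jm)\in[1,2m].
\]
Let $g$ be the largest divisor of $\prod_\sigma\gamma_\sigma$ coprime to $2m$. A prime $r\nmid2m$ divides at most one $\gamma_\sigma$, so
\begin{equation}\label{gdiv}
g\mid m^2-(\mu_i\cdot\mu_j)^2\qquad(i\ne j).
\end{equation}
Suppose that $r^k\|g$ and $r|\gamma_\sigma$. Modulo $r^k$, the vectors $\sigma_i\mu_i-\mu_1$ are orthogonal to $\mu_1$, to each other and to themselves. Choose a maximal totally isotropic submodule of $\mu_1^\perp\subset(\Z/r^k)^3$ containing them. It is also maximal totally isotropic in each $\mu_i^\perp$.

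There are at most $k+1$ such submodules of $\mu_i^\perp$. Indeed, the form on $\mu_i^\perp$ is binary and unimodular. If it is hyperbolic, they are $(r^a)\oplus(r^{k-a})$, $0\le a\le k$, in an isotropic basis. Otherwise the only one is $r^{\lceil k/2\rceil}\mu_i^\perp$.

Let $\Lambda\subset\Z^3$ consist of the vectors that reduce into the chosen submodule for every $r|g$. All inner products on $\Lambda$ are divisible by $g$. The {\bf type} now consists of $p$, the $k_i$, the $\gamma_\sigma$, the lattice $\Lambda$ and the cosets $\mu_i+\Lambda$.

Only $\lesssim1$ integers up to $2m$ are composed of primes dividing $2m$. Hence $g$ and the class modulo $g$ of any one $\mu_i$ determine the type up to $\lesssim1$ choices. Together with \eqref{gdiv}, this shows that
\begin{enumerate}
\item[(a)] for each $g\le m^2$ there are $\lesssim g^2$ types;
\item[(b)] any two members of the correlation determine its type up to $\lesssim1$ choices.
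\end{enumerate}

\subsection{The symplectic form}
The tangent space at $(\mu_i)$ to the variety of correlations is
\[
T=\Big\{y=(y_i)\in(\Q^3)^\ell:\ \mu_i\cdot y_i=0,\ \sum_iy_i=0\Big\}.
\]
On $\bigoplus_i\mu_i^\perp$ we have the non-degenerate alternating form
\[
\omega(y,y')=\sum_i\omega_i,\qquad\text{where }y_i\times y_i'=\omega_i\mu_i.
\]
An infinitesimal rotation $\rho_a=(a\times\mu_i)_i$ lies in $T$ and satisfies $\omega(\rho_a,y)=a\cdot\sum_iy_i$. So the rotations form the kernel of $\omega$ on $T$. Since the $\mu_i$ span $\Q^3$, they also form the kernel of
\[
dG(y)=(\mu_i\cdot y_j+y_i\cdot\mu_j)_{i,j}.
\]
Thus $\omega$ is non-degenerate on $dG(T)$, a space of dimension $n:=2\ell-6$.

Fix a small $\eta>0$. Implied constants may depend on $\eta$, and since $\eta$ is arbitrary we absorb factors $m^{O(\eta)}$ into $\lesssim$. For $q=1,p,p^2,\dots$ let $U(q)$ be the span of the matrices $dG(y)$ with
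\[
y\in T,\qquad y_i\in\Lambda\cap k_i\Z^3,\qquad\|y\|\le m^{1/2+\eta},\qquad dG(y)\equiv0\pmod q.
\]
For $1\le j\le n$ let $Q_j$ be the least $q$ with $\dim U(q)<j$. Then $m^3\ge Q_1\ge\dots\ge Q_n\ge1$.

\begin{lemma}\label{dual}
If $Q_j>1$ and $Q_{n+1-j}>1$, then $Q_jQ_{n+1-j}\lesssim\sqrt m/g$.
\end{lemma}
\begin{proof}
Put $q=Q_j/p$ and $q'=Q_{n+1-j}/p$. As $\dim U(q)+\dim U(q')>n$, there are vectors $y,y'$ as in the definitions of $U(q),U(q')$ with $\omega(y,y')\ne0$. Clearly $\omega(y,y')\ll m^{1/2+2\eta}$. We show that this number is an integer divisible by $gqq'$.

Each $\omega_i$ is an integer, because $y_i\times y_i'\in k_i^2\Z^3$ and $\mu_i/k_i$ is primitive. Moreover
\[
m\omega_i^2=\|y_i\|^2\|y_i'\|^2-(y_i\cdot y_i')^2\equiv0\pmod{g^2},
\]
so $g|\omega_i$.

Three of the $\mu_i$ form a basis of $\Z_p^3$. The Gram matrix therefore has rank three modulo $p$, and $p\nmid g$. Since $dG(y)\equiv0\pmod q$, the linear map that sends these three vectors to the corresponding $y_i$ is skew-symmetric modulo $q$, and it sends every $\mu_i$ to $y_i$ modulo $q$. Hence $y=\rho_a+q\tilde y$ with $a$ and $\tilde y$ integral over $\Z_p$, and $\tilde y\in T\otimes\Q_p$. Likewise $y'=\rho_{a'}+q'\tilde y'$. It follows that $\omega(y,y')=qq'\omega(\tilde y,\tilde y')\in qq'\Z_p$.
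\end{proof}

We now fix the type, and also the values of the $Q_j$, for which there are $\lesssim1$ choices.

\begin{lemma}\label{cover}
For $1\le j\le n$, the Gram matrices of the correlations with these data lie in
\[
\lesssim Q_n\cdots Q_{j+1}\,Q_j^{\,j}
\]
algebraic sets of dimension less than $j$ and bounded degree.
\end{lemma}
\begin{proof}
First consider the correlations with $G\equiv G_0\pmod{Q_j}$, for a fixed $G_0$. Each $\mu_i$ lies in a fixed coset of $\Lambda\cap k_i\Z^3$. To the coordinates of the $\mu_i$, which are at most $\sqrt m$, adjoin integer affine coordinates on these cosets and the entries of $G$ and $(G-G_0)/Q_j$. The new coordinates are integers of size $m^{O(1)}$, and are polynomials of degree at most two in the old ones. Apply Lemma \ref{tangent}, with $\pi$ the projection to $G$ and $\varepsilon$ small in terms of $\eta$. The vectors $\pi(y)$ that occur there belong to $U(Q_j)$. So these Gram matrices lie in one algebraic set of dimension less than $j$ and bounded degree.

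Next, let $Y$ have dimension at most $j$ and bounded degree. The integer points of $Y$ in one class modulo $q$ occupy $O(p^j)$ classes modulo $pq$. To see this, rescale the class to the full integer lattice and reduce the flat closure of $Y$ modulo $p$. We iterate this $O(\log m/\log\log m)$ times. The points of $Y$ in one class modulo $Q_{j+1}$ then occupy $\lesssim(Q_j/Q_{j+1})^j$ classes modulo $Q_j$.

All our Gram matrices lie in one $n$-dimensional algebraic set of bounded degree. The lemma follows by downward induction on $j$, starting from $Q_{n+1}:=1$.
\end{proof}

\subsection{Length four}
Here $n=2$. If $Q_2>1$, Lemmas \ref{cover} and \ref{dual} give $\lesssim Q_1Q_2\lesssim\sqrt m$ Gram matrices.

If $Q_2=1$, the triples $(a,b,c)$ of \eqref{abc} lie on $\lesssim1$ irreducible plane curves of bounded degree. A curve of degree at least two contains $\lesssim\sqrt m$ of them, by the theorem of Bombieri and Pila \cite{BP}.

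On a line, $a,b,c$ are affine functions of an integer $t\ll m$, positive at $t=0$, and at least two of them are non-constant. If exactly two are, their sum is a positive constant, so they are not proportional. Hence $z^2-a(t)b(t)c(t)$ is absolutely irreducible. For an absolutely irreducible curve $z^2=f(t)$ of bounded degree, Heath-Brown's theorem \cite[Theorem 15]{HB} bounds the number of integer points with $|t|\le H_1$, $|z|\le H_2$ by $O(H_1^{1/2}(H_1H_2)^\varepsilon)$. So a line also contributes $\lesssim\sqrt m$. This proves the first bound in \eqref{goal}.

\subsection{Length six}
\begin{lemma}\label{hexcurve}
A curve of bounded degree contains $\lesssim1$ Gram matrices of general $6$-correlations of a given type.
\end{lemma}
\begin{proof}
We may assume that the curve consists of symmetric matrices of rank at most three with diagonal entries $m$. Adjoin the coordinates $D_{ijk}=\det(\mu_i,\mu_j,\mu_k)$, whose squares are the principal $3\times3$ minors of $G$. Our points lift to $O(1)$ irreducible curves of bounded degree. By Lemma \ref{curve}(1), we need only treat a polynomial curve $(G(t),D(t))$ over $\Q$ on which one of our points has a real parameter.

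The set of real $t$ with $G(t)$ positive semidefinite is then non-empty and closed. It is bounded, because such a matrix has entries in $[-m,m]$. Let $t_0$ be its maximum.

Suppose that $G(t_0)$ has rank at least two. For $t$ near $t_0$, the matrix $G(t)$ has two positive eigenvalues and three zero eigenvalues. The product of the two positive ones with the remaining one is $\sum D_{ijk}(t)^2\ge0$. So $G(t)$ is positive semidefinite, which contradicts the choice of $t_0$.

Therefore $G(t_0)=(\sigma_i\sigma_jm)$ for some sign vector $\sigma$. The polynomial curve $(G(t)-G(t_0))/\gamma_\sigma$ passes through the origin, and our Gram matrices give primitive integer points on it. Now apply Lemma \ref{curve}(2).
\end{proof}

Suppose that $Q_5>1$. By Lemma \ref{cover} with $j=2$, and Lemmas \ref{hexcurve} and \ref{dual}, the number of Gram matrices of a given type is
\[
\lesssim Q_6Q_5Q_4Q_3Q_2^2\le(Q_2Q_5)^2\,Q_3Q_4\lesssim m^{3/2}/g^3.
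\]
By (a), the sum over all types is $\lesssim m^{3/2}\sum_{g\le m^2}g^{-1}\lesssim m^{3/2}$.

Suppose instead that $Q_5=1$. By Lemma \ref{cover}, the Gram matrices of a given type lie on $\lesssim1$ irreducible varieties of dimension at most four and bounded degree. On each variety choose an off-diagonal entry, non-constant if possible, and relabel so that it is $\mu_1\cdot\mu_2$.

Once $\mu_1,\mu_2$ are fixed, $G$ lies in a set of dimension at most three. The inner products with $\mu_1,\mu_2$ determine a point of the complex sphere up to two choices. So $(\mu_3,\mu_4)$ is a zero of a polynomial of bounded degree that does not vanish on the product of the two spheres. Thus either $\mu_3$ lies on a fixed curve, or $\mu_4$ lies on a curve determined by $\mu_3$. By \eqref{few} there are $\lesssim\cN$ choices for $(\mu_3,\mu_4)$, and then $\lesssim1$ for $(\mu_5,\mu_6)$. Summing over $\mu_1,\mu_2$ and using (b), we get $\lesssim\cN^3$ correlations in total. This proves \eqref{goal}, and with it Theorem \ref{sharp}. \qed

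\appendix
\section{Vojta's conjecture: proof of Lemmas \ref{tangent} and \ref{curve}}\label{app}
\subsection{The conjecture}
We write $h_D$ for a logarithmic height attached to a divisor $D$. The truncated counting function $N^{(1)}(D,P)$ is the sum of $\log p$ over the primes at which $P$ meets $D$ on a fixed integral model. The following is the case of rational points over $\Q$ of \cite[Conjecture 2.3]{V}.

\begin{conj}[Vojta]\label{vojta}
Let $X$ be a smooth projective variety over $\Q$, $D$ a normal crossings divisor, $A$ an ample divisor and $\varepsilon>0$. For all $P\in X(\Q)$ outside a proper Zariski closed subset,
\[
h_{K_X+D}(P)\le N^{(1)}(D,P)+\varepsilon h_A(P)+O(1).
\]
\end{conj}

We prove both lemmas by contradiction. A sequence of counterexamples, with the constants tending to infinity, defines a single object over a non-principal ultrapower ${}^*\Q$, and $H$ is then infinitely large. We use countable saturation in the following form: an internal set that is Zariski dense in an irreducible variety contains a point that is generic over any given countable field of definition.

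Let $K\subset{}^*\Q$ be a field generated by finitely many elements of height $H^{O(1)}$. Every smooth projective model $X$ of $K$ over $\Q$ is geometrically irreducible, and carries a generic point $P\in X({}^*\Q)$. For a divisor $D$ on $X_{\overline\Q}$, let $\alpha(D)$ be the standard part of $h_D(P)/\log H$.

The functional $\alpha$ is additive, Galois invariant and compatible with pull-back. It depends only on the numerical class, and it is non-negative on effective divisors because $P$ is generic. It is therefore a movable curve class \cite{BDPP}. Conjecture \ref{vojta} says that $\alpha(K_X+D)$ is at most the standard part of $N^{(1)}(D,P)/\log H$.

\subsection{Differential forms}
\begin{lemma}\label{forms}
If a line bundle $L$ on $X$ has a non-zero map to $\Omega_X^j$, then $\alpha(L)\le0$.
\end{lemma}
\begin{proof}
With respect to a movable class, Harder--Narasimhan filtrations exist, and maximal slopes add under reflexive tensor products \cite{GKP}. Let $\cF\subset T_X$ be the part of the filtration with positive $\alpha$-slopes. It is defined over $\Q$, by uniqueness. Put $\cQ=T_X/\cF$, of rank $r$, say.

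All slopes of $\cQ$ and $\cF^\vee$ are at most $0$. Away from codimension two, $\Omega^j_X$ has a filtration with quotients
\[
\det\cQ^\vee\otimes\textstyle\bigwedge^{r-a}\cQ\otimes\bigwedge^{j-a}\cF^\vee.
\]
Hence $\alpha(L)\le\alpha(\det\cQ^\vee)$, and we may assume that $r\ge1$.

The Lie bracket $\bigwedge^2\cF\to\cQ$ vanishes by comparison of slopes, so $\cF$ is a foliation. By Campana and P\u aun \cite[Theorem 1.1]{CP}, a foliation whose slopes for a movable class are all positive has algebraic leaves. So $\cF$ is the relative tangent sheaf of a dominant rational map over $\Q$ to a variety of dimension $r$.

By weak toroidalisation \cite[Theorem 1.1]{ADK}, this map is birational to a toroidal morphism $f:(X',\Delta)\to(Z,D)$. Here $X'$ and $Z$ are smooth and projective, $\Delta$ and $D$ have simple normal crossings, and $X'$ dominates $X$. Then $f^*\Omega^1_Z(\log D)$ is a subbundle of $\Omega^1_{X'}(\log\Delta)$. So a local generator of $\Omega_Z^r(\log D)$ pulls back to a form with simple poles along $E=(f^*D)_{\mathrm{red}}$, and with no other divisorial zeros or poles. The saturation of $f^*\Omega^r_Z$ in $\Omega^r_{X'}$ is therefore $\mathcal O(f^*(K_Z+D)-E)$.

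The pull-back of $\det\cQ^\vee$ maps into this saturation, whence
\[
\alpha(\det\cQ^\vee)\le\alpha(K_Z+D)-\alpha(E).
\]
With finitely many exceptions, a prime at which $f(P)$ meets $D$ is one at which $P$ meets $E$. So $N^{(1)}(D,f(P))\le h_E(P)+O(1)$, and Conjecture \ref{vojta} on $Z$ shows that the right side above is at most $0$.
\end{proof}

\begin{lemma}\label{covector}
Let $\xi$ be a finite tuple of points of ${}^*\Z^n$ in the box $|x_i|\le H_i$, and let $W$ be its Zariski closure over $\Q$. Use the Euclidean norm in the scaled coordinates $x_i/H_i$. Let $\varphi=\sum_I\varphi_I\,d\xi_I$ be a $j$-covector whose coefficients are integers of size $H^{O(1)}$. If the restriction of $\varphi$ to $T_\xi W$ is non-zero, then its norm is at least $H^{-n-o(1)}$.
\end{lemma}
\begin{proof}
Compactify the affine space with coordinates $(\xi,\varphi_I)$ by a product of $n+1$ projective spaces. For each $i$, one factor holds the $i$-th coordinates of all the points, and the last factor holds the $\varphi_I$. Let $X$ be a smooth projective model of $\Q(\xi,\varphi_I)$ that maps to this product. Then $\varphi$ is a non-zero rational $j$-form on $X$. Fix an adelic metric on $\Omega^j_X$.

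On a smooth blow-up $X'$, the fractional ideal of coefficients of $\varphi$ becomes $\mathcal O(-E)$, and $\mathcal O(E)$ has a non-zero map to $\Omega^j_{X'}$. Lemma \ref{forms} gives
\[
\sum_v\log\|\varphi(P)\|_v=-h_E(P)+O(1)\ge-o(\log H).
\]
The finite places contribute at most $O(1)$, since $\varphi$ is regular above the affine space and the point is integral. So $\|\varphi(P)\|_\infty\ge H^{-o(1)}$.

On a projective space, a wedge of $a$ coordinate differentials has a pole of order at most $a+1$ at infinity. Hence $\|d\xi_I(P)\|_\infty\ll H^nH_I$, where $H_I$ is the product of the bounds for the coordinates in $I$. The covector $\varphi(P)$ depends only on the restriction of $\varphi$ to $T_\xi W$. Represent that restriction by its extension of least norm. This gives $\|\varphi(P)\|_\infty\ll H^n\|\varphi|_{T_\xi W}\|$, as required.
\end{proof}

\subsection{Proof of Lemma \ref{tangent}}
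If the lemma fails, then over ${}^*\Q$ the Zariski closure of $\cS$ has a component $Y$ with $\dim\pi(Y)>j$. Having dense rational points, $Y$ is geometrically irreducible. Choose independent generic points $\xi_1,\xi_2,\ldots$ of $Y$ in $\cS$. For some finite $r$, the polynomials of degree at most $\deg Y$ that vanish at $\xi_1,\dots,\xi_r$ cut out $Y$. Thus $Y$ is defined over $K_0=\Q(\xi_1,\dots,\xi_r)$. Among the coordinates of these $r$ points, pick a transcendence basis $z_1,\dots,z_t$ of $K_0$.

Each $T_{\xi_s}Y$ has a projection of dimension greater than $j$. By the definition of $\cS$, it is not spanned by integer vectors with $|y_i|\le H_iH^\varepsilon$. Mahler's transference theorem gives a non-zero element of norm $O(H^{-\varepsilon})$ in the dual of the lattice $T_{\xi_s}Y\cap{}^*\Z^n$. This lattice is primitive and has height $H^{O(1)}$. So the element extends to an integer covector $a_s$ of size $H^{O(1)}$.

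Apply Lemma \ref{covector} to $\xi=(\xi_1,\dots,\xi_{r+k})$ and
\[
\varphi=dz_1\wedge\dots\wedge dz_t\wedge\bigwedge_{s=r+1}^{r+k}(a_s\cdot d\xi_s).
\]
The common kernel of the $dz_i$ on $T_\xi W$ is $\bigoplus_{s>r}T_{\xi_s}Y$. Hence the restriction of $\varphi$ is non-zero, with norm $O(H^{t-k\varepsilon})$. This is a contradiction once $k\varepsilon>t+n$. \qed

\subsection{Proof of Lemma \ref{curve}}
If the lemma fails, then over ${}^*\Q$ the curve carries a set $\cS$ of at least $H^\delta$ points of the stated kind, for some real $\delta>0$. As before, $C$ is defined over a field $K_0$ generated by finitely many of them.

(1) Let $Z$ be a smooth projective model of $K_0$. Spread $C$ out to a family in $Z\times\A^n$, and let $C^\circ$ be the locus where the family is smooth over $Z$. A point of $\cS$ that is smooth on $C$ is $p$-integral on a fixed model of $C^\circ$, unless $p$ divides a certain non-zero integer of size $H^{O(1)}$. So it is $p$-integral for some prime $p\in(\log H,\log^2H)$. By the pigeonhole principle, an infinite internal subset of $\cS$ shares one such $p$, and one class modulo a power $q=H^{\delta/(2n)+o(1)}$ of $p$. Choose $k\ge3$ points in this subset that are independent and generic over $K_0$.

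Let $X_0$ be a smooth projective compactification of the $k$-fold fibre power of $C^\circ$, with morphisms to $Z$ and $\mathbb P^{nk}$. We arrange that the reduced preimage $\Delta_0$ of the hyperplane at infinity has simple normal crossings. Since $C$ is not polynomial, the general fibre of $X_0\setminus\Delta_0$ over $Z$ has non-negative logarithmic Kodaira dimension. By the semipositivity theorem for relative log canonical bundles \cite[Section 3]{CP}, it follows that $K_{X_0/Z}+\Delta_0$ is pseudo-effective. So $\alpha(K_{X_0}+\Delta_0)\ge\alpha(K_Z)$.

Blow up the small diagonal of the fibre power, which has codimension $k-1$, and extend this to a log resolution $X\to X_0$. Let $E$ be the closure of the exceptional divisor of the blow-up, and let $\Delta$ be the reduced preimage of $\Delta_0$. Our $k$ points are congruent modulo $q$, so $\alpha(E)\ge\delta/(2n)$. They are integral, so $N^{(1)}(\Delta,P)=O(1)$. Conjecture \ref{vojta} and the logarithmic ramification formula give
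\[
0\ge\alpha(K_X+\Delta)\ge\alpha(K_{X_0}+\Delta_0)+(k-2)\alpha(E)\ge\alpha(K_Z)+\frac{(k-2)\delta}{2n}.
\]
As $Z$ does not depend on $k$, this fails for large $k$.

(2) Parametrise $C$ birationally by $f(t)\in K_0[t]^n$. Since $C$ contains the origin, $f=f_0f_1$ with $f_0\in K_0[t]$ non-constant and $f_1\in K_0[t]^n$. All but finitely many points of $\cS$ have a parameter $t\in{}^*\Q$. By the rational root theorem, its denominator divides a fixed integer of size $H^{O(1)}$. So there is a positive integer $c\le H^{O(1)}$ such that $cf_0(t)$ and $cf_1(t)$ are integral for all these $t$. As $f(t)$ is primitive, $cf_0(t)$ divides $c^2$. This leaves $H^{o(1)}$ values of $t$, a contradiction. \qed

\end{document}
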